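\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}
\algtext*{EndWhile}\algtext*{EndIf}\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Nout}{\mathcal{N}_{\mathrm{out}}}
\newcommand{\Jump}{\textnormal{\texttt{JUMP}}}
\newcommand{\Sorted}{\textnormal{\texttt{IN-SORTED}}}
\newcommand{\Adj}{\textnormal{\texttt{ADJ}}}
\newcommand{\Capped}{\textnormal{\texttt{CappedPush}}}
\newcommand{\Est}{\textnormal{\texttt{Estimate}}}

\title{Random-Walk Probabilities in Directed Graphs:\\ Tight Bounds up to Constant Factors}
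\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Personalized PageRank score $\pi(s,t)$ is the probability that a discounted random walk from $s$ stops at $t$. Bertram, Jensen, Thorup, Wang, and Yan determined the cost of estimating it in directed graphs up to logarithmic factors, for constant relative error and constant failure probability.

We determine the query complexity up to a constant factor, simultaneously in the number of nodes $n$, the number of edges $m$, the threshold $\delta$, the relative error $\eps$, and the failure probability $p_f$. We do so in the worst case and in the average case, for every combination of their queries. In their parameter range, we also obtain optimal running times. For example, with sorted in-neighbor and adjacency queries, the average time is $\Theta(\min\{m,(m/(n\delta))^{1/2},(1/\delta)^{2/3}\})$.

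The main algorithm is a deterministic backward push that skips nodes of high out-degree, followed by random walks that make at most one adjacency query each. When uniform node samples are also available, it estimates the PageRank of any node in $O(n^{2/3})$ time. This is optimal, and it refutes the $\Omega(n^{1/2}m^{1/4})$ lower bound previously claimed for this model.
\end{abstract}

\section{Introduction}

A discounted random walk stops at its current node with a constant probability $\alpha\in(0,1)$, and otherwise follows a uniformly random out-edge. The probability $\pi(s,t)$ that a walk from $s$ stops at $t$ is the Personalized PageRank (PPR) of $t$ with respect to $s$. Its average $\pi(t)$ over all sources is the PageRank of $t$~\cite{PBMW}. In the \emph{single-pair problem}, we are given $s$, $t$, and a threshold $\delta\in(0,1]$, and must output $\hat\pi$ with
\begin{equation}\label{eq:goal}
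\Pr\bigl[\,|\hat\pi-\pi(s,t)|\ge\eps\max\{\pi(s,t),\delta\}\,\bigr]\le p_f .
\end{equation}

The graph has $n$ nodes, $m$ edges, and average degree $d=m/n$. In the \emph{adjacency-list model}, a query returns the in- or out-degree of a node, or its $i$th in- or out-neighbor. Three further queries may be available. \Jump{} returns a uniformly random node, $\Adj(u,v)$ reports whether $(u,v)$ is an edge, and $\Sorted(v,i)$ returns the $i$th in-neighbor of $v$ in order of nondecreasing out-degree.

Bertram, Jensen, Thorup, Wang, and Yan~\cite{BJTWY} studied all combinations of these queries for constant $\eps$ and $p_f$ and for $\delta=n^{-O(1)}$. They showed that the worst-case complexity is $\tilde\Theta(\min\{m,1/\delta\})$. Averaged over targets, it is $\tilde\Theta(\min\{m,(d/\delta)^{1/2},1/\delta\})$, unless both \Sorted{} and \Adj{} are present. In that case their new algorithm improves the last term to $(1/\delta)^{2/3}$.

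Three gaps remain. Their algorithm loses several logarithmic factors. The term $m$ is attained only up to a logarithmic factor in time. Finally, their lower bounds do not address $\eps$ and $p_f$, while their algorithm pays a factor $\eps^{-2}$.

\subsection{Our results}

\paragraph{Optimal running times.}
We first remove all logarithmic factors from the single-pair bounds of~\cite{BJTWY}. The formal statements are Theorems~\ref{thm:upper}, \ref{thm:linear}, and~\ref{thm:lower}.

\begin{result}[Informal]
Let $\eps$ and $p_f$ be small constants and let $\delta=n^{-O(1)}$. The single-pair problem has worst-case time complexity $\Theta(\min\{m,1/\delta\})$. Its average-case time complexity is
\[
\Theta\bigl(\min\{m,(d/\delta)^{1/2},(1/\delta)^{2/3}\}\bigr)
\]
with both \Sorted{} and \Adj, and $\Theta(\min\{m,(d/\delta)^{1/2},1/\delta\})$ otherwise.
\end{result}

\paragraph{All parameters at once.}
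We next let $\eps$ and $p_f$ vary and drop the restriction on $\delta$. Throughout the paper, we write
\begin{equation}\label{eq:params}
\lambda=\ln\frac1{p_f},\qquad a=\eps\delta,\qquad \mu=\max\{1,n\delta\},\qquad x=\frac{\lambda}{\eps\delta},\qquad y=\frac{\lambda}{\eps^2\delta\mu}.
\end{equation}

\begin{result}[Informal]
For all $n\le m\le n^2$, all $\delta\in(0,1]$, and all $\eps$ and $p_f$ below a small constant, the worst-case query complexity is $\Theta(\min\{m,\lambda/(\eps^2\delta)\})$. The average-case query complexity is
\[
\Theta\bigl(\min\{m,\ d/a,\ T_x+T_y\}\bigr),
\]
with $T_x$ and $T_y$ as in Table~\ref{tab:main}.
\end{result}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccc}
\toprule
\Sorted & \Adj & $T_x$ & $T_y$\\
\midrule
no & either & $\min\{x,\sqrt{dx}\}$ & $\min\{y,\sqrt{dy}\}$\\
yes & no & $\min\{\sqrt\lambda/a,\sqrt{dx}\}$ & $\min\{y,\sqrt{dy}\}$\\
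yes & yes & $\min\{\sqrt\lambda/a,\sqrt{dx},x^{2/3}\}$ & $\min\{y,\sqrt{dy},\mu^{1/3}y^{2/3}\}$\\
\bottomrule
\end{tabular}
\caption{The average-case complexity. Every row holds with and without \Jump.}
\label{tab:main}
\end{table}

Intuitively, $T_x$ is the cost of noticing that $\pi(s,t)$ exceeds $\eps\delta$, and $T_y$ is the cost of then measuring it. The formula simplifies in the standard range $\delta\le1/n$. There, with both queries, it reads
\[
\Theta\left(\min\left\{m,\ \Bigl(\frac{d\log(1/p_f)}{\eps^2\delta}\Bigr)^{1/2},\ \Bigl(\frac{\log(1/p_f)}{\eps^2\delta}\Bigr)^{2/3}\right\}\right),
\]
so the factor $\eps^{-2}$ of~\cite{BJTWY} becomes an optimal $\eps^{-4/3}$. The table also shows that \Sorted{} helps on its own when $p_f$ is small, an effect that is invisible for constant $p_f$.

\paragraph{A polynomial improvement for PageRank.}
The \emph{single-node problem} asks for $\pi(t)$ within relative error $\eps$. Our last result is proved in Section~\ref{sec:node}.

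\begin{result}[Informal]
With \Jump, \Sorted, and \Adj, the worst-case query complexity of the single-node problem is $\Theta(\min\{m,(n\lambda/\eps^2)^{2/3}\})$. For constant $\eps$ and $p_f$, the time complexity is $\Theta(n^{2/3})$, regardless of $m$.
\end{result}

The best previous upper bound was $O(n^{1/2}m^{1/4})$~\cite{WWWY}, which ranges from $n^{3/4}$ to $n$. A matching lower bound for this model is stated in~\cite[Section 7.4]{BJTWY}. Our result contradicts it, and Section~\ref{sec:node-known} identifies the gap in that proof.

\paragraph{What remains open.}
Our query bounds are also time bounds, with one exception. When the minimum is attained by $m$, we prove time $O(m)$ only if $\delta=n^{-O(1)}$ and $\lambda/\eps^2\le m^{1-\Omega(1)}$. We also do not optimize the dependence on $\alpha$, and we do not revisit the single-source and single-target problems.

\subsection{Other related work}

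A companion paper~\cite{TriPPR} to~\cite{BJTWY} studies instance-optimality in the plain adjacency-list model, up to polylogarithmic factors. It introduces vertex freezing, which gives time $O(m\log n)$ for every $\delta$. Our linear-time algorithm builds on that idea. Instance-optimality for the single-node problem is studied in~\cite{TW}.

Jiang, Liu, Luo, and Xiao~\cite{JLLX} treat the single-source problem, with all estimates required to be correct simultaneously. Their results include an $\Omega(\min\{m,1/\eps^2\})$ lower bound for additive error $\eps$, and an algorithm whose cost is $O(m)$ when $\delta=n^{-O(1)}$ and $m=\Omega(n\log^2n)$. Our $O(m)$ bound needs no density assumption. For undirected graphs, see~\cite{BJ,CWY}.

\section{Preliminaries}

\subsection{Notations}

Graphs may have self-loops but no parallel edges, and every out-degree is positive. The orders of the adjacency lists, including ties in \Sorted, are part of the input. Algorithms may know $n$ and $m$. Time is measured on a unit-cost RAM with real arithmetic, including $\lfloor\log(\cdot)\rfloor$, and with hashing in expected constant time. An explicit distribution can be sampled in constant time after linear preprocessing~\cite{Vose}. All costs are expected costs, and hidden constants depend only on $\alpha$ unless stated otherwise.

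Let $\beta=1-\alpha$, let $P$ be the transition matrix, and let $\Pi=\alpha(I-\beta P)^{-1}$ be the matrix with entries $\pi(u,v)$. Its rows sum to one and its diagonal entries are at least $\alpha$. For a fixed target, let $h=\Pi e_t$, so that $h(v)=\pi(v,t)$. For every vector $p$,
\begin{equation}\label{eq:inv}
h=p+\Pi\rho,\qquad\text{where}\quad \alpha\rho=\alpha e_t+\beta Pp-p .
\end{equation}
We call $\rho$ the \emph{residue} of $p$. We abbreviate $\pi=\pi(s,t)$ and $M=\max\{\pi,\delta\}$.

We use Bernstein's inequality in the following form. If $X$ is a sum of independent variables in $[0,b]$ and $\E X\le\bar X$, then
\begin{equation}\label{eq:bern}
\Pr[|X-\E X|\ge\eta]\le2\exp\left(-\frac{\eta^2}{2b(\bar X+\eta)}\right).
\end{equation}

\subsection{Paper Organization}

Section~\ref{sec:upper} contains the single-pair algorithms and Section~\ref{sec:lower} the matching lower bounds. Section~\ref{sec:node} applies both to the single-node problem.

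\subsection{Average-case complexity}

As in~\cite{BJTWY}, an algorithm must satisfy~\eqref{eq:goal} on every input. Its average-case cost is the maximum, over graphs and sources, of its mean cost over the $n$ targets. Define
\[
z_t=\sum_v\pi(v,t),\qquad w_t=\sum_v(1+\din(v))\,\pi(v,t).
\]
Both are at least $\alpha$. Since the rows of $\Pi$ sum to one, a uniformly random target satisfies
\begin{equation}\label{eq:avg}
\E_t z_t=1,\qquad \E_t w_t=1+d\le2d,\qquad \E_t\pi(s,t)=1/n .
\end{equation}

\section{Single-Pair Upper Bounds}\label{sec:upper}

\subsection{Known upper bounds}

For constant $\eps$ and $p_f$, simulating walks from $s$ takes $O(1/\delta)$ time~\cite{FRCS}, and power iteration takes $O(m\log(1/\delta))$ time~\cite{PBMW}. Backward push~\cite{ABCHMT} grows $p$ in~\eqref{eq:inv} until all residues are small, and takes $O(d/\delta)$ time on average~\cite{LG}. The algorithm \texttt{BiPPR}~\cite{LBG} stops pushing earlier and estimates $(\Pi\rho)(s)$ by random walks, in average time $O(\sqrt{d/\delta})$.

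Wang et al.~\cite{RBS} introduced the use of \Sorted{} to push along only a prefix of each in-list, chosen at random. The algorithm of~\cite{BJTWY} performs such randomized pushes over logarithmically many levels and then uses \Adj{} to reduce the resulting error.

\subsection{Our upper bounds}

\begin{theorem}\label{thm:upper}
Let $\eps,\delta\in(0,1]$ and $p_f\le1/e$. In each model of Table~\ref{tab:main}, the single-pair problem can be solved with $O(\min\{m,\lambda/(\eps^2\delta)\})$ queries in the worst case and $O(\min\{m,d/a,T_x+T_y\})$ queries in the average case. With the term $m$ omitted, these are also bounds on the time. With it included, they are bounds on the time if $\delta=n^{-O(1)}$ and $\lambda/\eps^2\le m^{1-\Omega(1)}$.
\end{theorem}

\subsubsection{Technical Overview}

A node $u\ne t$ of out-degree above $K$ has residue $O(z_t/K)$, however much we push. This is because its residue is at most a constant times the average of $p$ over more than $K$ distinct nodes, and $p$ has total mass at most $z_t$. We therefore never update such nodes.

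Every remaining update moves mass $\Omega(\tau/K)$, where $\tau$ is the push threshold, so there are $O(z_tK/\tau)$ updates. When a walk ends at a skipped node, one \Adj{} query gives an unbiased estimate of its residue that is still $O(z_t/K)$. Taking $K=z_t/\tau$, and using $\tau/\delta$ walks, the cost is $O(z_t^2/\tau^2+\tau/\delta)$. The best $\tau$ makes this $O((z_t/\delta)^{2/3})$. The backward phase is deterministic, so no union bound over nodes or levels is needed.

\subsubsection{Backward push with a degree cap}

\begin{algorithm}[H]
\caption{$\Capped(K,\tau)$, for $K\in[1,\infty]$ and $\tau>0$}
\begin{algorithmic}[1]
\State $p\gets0$, \ $r\gets e_t$
\While{some $v$ has $r(v)\ge\tau$}
  \State $c\gets r(v)$, \ $r(v)\gets0$, \ $p(v)\gets p(v)+\alpha c$ \Comment{a push}
  \For{each in-neighbor $u$ of $v$ with $\dout(u)\le K$}
    \State $r(u)\gets r(u)+\beta c/\dout(u)$ \Comment{an update}
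  \EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

The \emph{work} of a run is its number of pushes and updates. If $K=\infty$ or \Sorted{} is available, a run takes time $O(1+\text{work})$. Let $Z=\sum_vp(v)$ and $\sigma=\beta Z/(\alpha K)$. The residue that the algorithm does not record is
\[
\bar r(u)=\frac{\beta}{\alpha\,\dout(u)}\sum_{v\in\Nout(u)}p(v)\quad\text{if }\dout(u)>K,\qquad \bar r(u)=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:push}
At termination, $h=p+\Pi(r+\bar r)$, $0\le r<\tau$, and $0\le\bar r\le\sigma\le z_t/(\alpha K)$. The work is at most
\[
\min\left\{\frac{w_t}{\alpha\tau},\ \frac{2z_tK}{\alpha\beta\tau}\right\}.
\]
\end{lemma}

\begin{proof}
Initially, $r+\bar r$ is the residue of $p$. Adding $\alpha c$ to $p(v)$ changes the residue by $-ce_v+\beta cPe_v$. The second summand is added to $r$ at nodes of out-degree at most $K$, and to $\bar r$ elsewhere. By~\eqref{eq:inv}, $h=p+\Pi(r+\bar r)$ therefore holds after every iteration. All terms are nonnegative and $\pi(u,u)\ge\alpha$, so
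\[
p(u)+\alpha r(u)\le h(u)\qquad\text{for all }u.
\]
In particular, $Z\le z_t$. The out-neighbors of a node are distinct, so $\bar r\le\sigma$.

A push at $v$ raises $p(v)$ by at least $\alpha\tau$. Hence $v$ is pushed at most $h(v)/(\alpha\tau)$ times. This gives the first work bound and shows that there are at most $z_t/(\alpha\tau)$ pushes. The sum $\sum_u(p(u)+\alpha r(u))$ is at most $z_t$. A push leaves it unchanged, and an update raises it by at least $\alpha\beta\tau/K$. So there are at most $z_tK/(\alpha\beta\tau)$ updates.
\end{proof}

\subsubsection{The estimator}

To draw a \emph{sample} $Y$, we simulate a walk from $s$, let $u$ be its endpoint, and set $Y=r(u)$. A \emph{probing sample} takes one more step when $\dout(u)>K$ and $Z>0$. It draws $v$ with probability $p(v)/Z$ and, if $\Adj(u,v)$ holds, adds $\beta Z/(\alpha\,\dout(u))$ to $Y$. Given $u$, the added term has mean $\bar r(u)$ and is at most $\sigma$. Each sample takes expected constant time, and Lemma~\ref{lem:push} gives
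\begin{align}
0\le Y\le\tau+\sigma,&\qquad p(s)+\E Y=\pi &&\text{with probing},\label{eq:probe}\\
0\le Y\le\tau,&\qquad \pi-\sigma\le p(s)+\E Y\le\pi &&\text{without probing}.\label{eq:noprobe}
\end{align}

Since $z_t$ and $w_t$ are unknown, we double a budget $B$. For each budget, we try the following modes, as far as the model allows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
\toprule
Mode & Requires & Cap $K$ & Accept if & Probing\\
\midrule
plain & --- & $\infty$ & always & no\\
drop & \Sorted & $\max\{1,B/\sqrt{a\xi}\}$ & $\sigma\le a/4$ & no\\
probe & \Sorted, \Adj & $\sqrt B$ & $\sigma\le\tau$ & yes\\
\bottomrule
\end{tabular}
\end{center}

\begin{algorithm}[H]
\caption{$\Est(\xi)$, for a precision parameter $\xi\ge1$}
\begin{algorithmic}[1]
\For{$B=1,2,4,\dots$ and each available mode}
  \State run $\Capped(K,\tau)$ with $\tau=B/\xi$, aborting if the work exceeds $B$
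  \If{the run terminated and the mode accepts}
    \State \Return $p(s)$ plus the mean of $B$ independent samples
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Define
\[
\Phi_t(\xi)=\min\bigl\{\xi,\ \sqrt{w_t\xi},\ z_t\sqrt{\xi/a},\ (z_t\xi)^{2/3}\bigr\},
\]
where the third term is included only with \Sorted, and the fourth only with both \Sorted{} and \Adj.

\begin{lemma}\label{lem:est}
$\Est(\xi)$ takes time $O(\Phi_t(\xi))$. Its output $\tilde\pi\ge0$ satisfies $\E\tilde\pi\le\pi$ and, for every $\eta>0$,
\[
\Pr[|\tilde\pi-\pi|\ge a/4+\eta]\le2\exp\left(-\frac{\xi\eta^2}{4(\pi+\eta)}\right).
\]
\end{lemma}

\begin{proof}
The time is proportional to the final budget, which we bound by Lemma~\ref{lem:push}.
\begin{itemize}
\item The plain mode does no work if $B>\xi$. It does work at most $w_t\xi/(\alpha B)\le B$ if $B\ge\sqrt{w_t\xi/\alpha}$.
\item In the drop mode, let $B\ge4z_t\sqrt{\xi/a}/(\alpha\beta)$. Then $K=B/\sqrt{a\xi}\ge4z_t/(\alpha a)$, so $\sigma\le a/4$. The work is at most $2z_t\sqrt{\xi/a}/(\alpha\beta)\le B$.
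\item In the probe mode, let $B^{3/2}\ge2z_t\xi/(\alpha\beta)$. Then $\sigma\le z_t/(\alpha\sqrt B)\le\tau$. The work is at most $2z_t\xi/(\alpha\beta\sqrt B)\le B$.
\end{itemize}
As $\Phi_t(\xi)\ge\alpha$, the final budget is $O(\Phi_t(\xi))$.

The accepted run is determined before any sample is drawn. By~\eqref{eq:probe} and~\eqref{eq:noprobe}, we have $\pi-a/4\le\E\tilde\pi\le\pi$, and each sample contributes at most $2\tau/B=2/\xi$ to the mean. Now apply~\eqref{eq:bern}.
\end{proof}

The precision we need depends on $\pi$, so we estimate twice. With $C=400$, compute $\tilde\pi=\Est(Cx)$, and then output
\[
\Est(\xi),\qquad\text{where}\quad \xi=C\lambda\,\frac{a+\min\{\tilde\pi,\delta\}}{a^2}.
\]

\begin{lemma}\label{lem:two}
This algorithm satisfies~\eqref{eq:goal} with failure probability at most $p_f/2$. It takes time $O(\Phi_t(x)+\Phi_t(y_t))$, where $y_t=\lambda\min\{\pi(s,t),\delta\}/a^2$.
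\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:est} to the first call with $\eta=(\pi+a)/4$. Except with probability $2e^{-C\lambda/80}$, we have $\tilde\pi\ge3\pi/4-a/2$, and therefore
\[
\xi\ge C\lambda\,\frac{a+\min\{\pi,\delta\}}{2a^2}.
\]
Given this, apply the lemma to the second call with $\eta=\eps M/2$, noting that $a/4+\eta<\eps M$. The exponent $\xi\eta^2/(4(\pi+\eta))$ is at least $C\lambda/32$ if $\pi\le\delta$, and at least $C\lambda/64$ if $\pi>\delta$. The total failure probability is at most $4p_f^5\le p_f/2$.

Since $\E\min\{\tilde\pi,\delta\}\le\min\{\pi,\delta\}$, we have $\E\xi\le C(x+y_t)$. The function $\Phi_t$ is nondecreasing, concave, and zero at zero, so it is also subadditive. Jensen's inequality gives the time bound.
\end{proof}

\subsubsection{A linear-time algorithm}

Reading the graph takes $O(m)$ queries, but computing $\pi$ from it in $O(m)$ time needs another idea. We freeze nodes as in~\cite{TriPPR}, but after only a constant number of pushes. The result satisfies the equation for $h$ at each node up to a small constant factor. These errors compound along paths, so the result may be off by a small power of $m$. That is still accurate enough to guide importance sampling, a classical technique for Markov chains~\cite{AG}.

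\begin{lemma}\label{lem:freeze}
Given the graph and $\gamma\in(0,1]$, we can compute in time $O(m\log(2/\gamma)+\log(2/\delta))$ a vector $f$ with
\[
\delta\le f\le h+\delta\qquad\text{and}\qquad\alpha e_t+\beta Pf\le(1+\gamma)f .
\]
\end{lemma}

\begin{proof}
Let $\theta=\beta+\alpha/2<1$ and $J=\lceil\log_\theta(\alpha^2\gamma/4)\rceil$. Start with $p=0$ and $r=e_t$, with every node \emph{waiting}. Perform rounds $i=0,\dots,H-1$, where $H=\lceil\log_\theta\delta\rceil$.

In round $i$, each waiting node with $r(v)>\frac\alpha2\theta^i$ first becomes \emph{active}. Then all active nodes are pushed simultaneously. That is, with $c$ the restriction of $r$ to the active nodes, we set $p\gets p+\alpha c$ and $r\gets r-c+\beta Pc$. A node that has been active for $J$ rounds becomes \emph{frozen}. It continues to receive residue but is never pushed again. Throughout, $r\ge0$ is the residue of $p$, so $p\le h$.

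After $i$ rounds, every node that is not frozen has $r(v)\le\theta^i$. Indeed, by induction, every node receives at most $\beta\theta^i$ in round $i$, and a node that is not frozen retains at most $\frac\alpha2\theta^i$. So at the end, these nodes have $r(v)\le\delta$.

Now consider a frozen node $v$ that was activated in round $i$. It has $p(v)\ge\alpha^2\theta^i/2$. All of its final residue arrived in round $i+J-1$ or later, so
\[
\alpha r(v)\le\frac{\alpha\beta\,\theta^{i+J-1}}{1-\theta}\le2\theta^{i+J}\le\gamma p(v).
\]
Thus $\alpha r\le\gamma p+\alpha\delta$ at every node. For $f=p+\delta$, equation~\eqref{eq:inv} gives
\[
\alpha e_t+\beta Pf=p+\alpha r+\beta\delta\le(1+\gamma)p+\delta\le(1+\gamma)f.
\]

Each node is pushed at most $J$ times. We store each waiting node in a bucket for the first future round, if any, whose threshold its current residue exceeds. A change of residue then costs constant time, and the total time is $O(Jm+H)$.
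\end{proof}

\begin{theorem}\label{thm:linear}
Let $\Lambda=\lceil\alpha^{-1}\ln(4/a)\rceil$. For every $\gamma\in(0,1]$, the single-pair problem can be solved in the adjacency-list model with $O(m)$ queries and in time
\[
O\bigl(m\log(2/\gamma)+\Lambda e^{\gamma\Lambda}\lambda/\eps^2\bigr).
\]
For fixed $c,\kappa>0$, if $\delta\ge n^{-c}$ and $\lambda/\eps^2\le m^{1-\kappa}$, then time $O_{c,\kappa}(m)$ suffices.
\end{theorem}

\begin{proof}
Read the subgraph reachable from $s$, and output $0$ if it does not contain $t$. Otherwise, apply Lemma~\ref{lem:freeze} to it. Consider a walk from $s$ that, at a node $u$,
\[
\text{moves to $v$ with probability }\frac{\beta P(u,v)f(v)}{(1+\gamma)f(u)},\qquad
\text{succeeds with probability }\frac{\alpha e_t(u)}{(1+\gamma)f(u)},
\]
and otherwise fails. The lemma ensures that these probabilities sum to at most one. After $O(m)$ preprocessing, each step takes constant time. Let $Y=f(s)(1+\gamma)^{\ell+1}$ if the walk succeeds after $\ell<\Lambda$ moves, and let $Y=0$ otherwise.

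The factors $f$ telescope. Hence the probability of following $s=v_0,\dots,v_\ell=t$ and then succeeding is
\[
\frac{\alpha\beta^\ell\prod_{i<\ell}P(v_i,v_{i+1})}{f(s)(1+\gamma)^{\ell+1}}.
\]
So $\E Y$ is the probability that the original walk stops at $t$ after fewer than $\Lambda$ moves. This lies in $[\pi-a/4,\pi]$, because $\beta^\Lambda\le a/4$. Also, $Y\le(\pi+\delta)e^{\gamma\Lambda}\le2Me^{\gamma\Lambda}$. By~\eqref{eq:bern} with $\eta=\eps M/2$, the mean of $O(e^{\gamma\Lambda}\lambda/\eps^2)$ copies satisfies~\eqref{eq:goal}. Each copy costs $O(\Lambda)$.

Under the last hypothesis, $\Lambda=O_c(\log m)$. Take $\gamma=\min\{1,\kappa\ln m/(2\Lambda)\}$, which is bounded below in terms of $c$ and $\kappa$. Sampling then costs $O_c(m^{1-\kappa/2}\log m)$.
\end{proof}

\subsubsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We run three algorithms in lockstep, counting either queries or time, and return the first answer.
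\begin{enumerate}
\item The algorithm of Theorem~\ref{thm:linear}, with failure probability $p_f/2$.
\item $\Capped(\infty,a)$, returning $p(s)$. By Lemma~\ref{lem:push}, its error is below $a$ and its time is $O(w_t/a)$. This averages to $O(d/a)$.
\item The algorithm of Lemma~\ref{lem:two}.
\end{enumerate}
A union bound gives~\eqref{eq:goal}. It remains to bound the cost of the third algorithm.

We have $y_t\le\lambda\delta/a^2=\mu y$, so the worst-case time is $O(x+\mu y)=O(\lambda/(\eps^2\delta))$. For the average, \eqref{eq:avg} and Jensen's inequality give $\E_t\Phi_t(x)=O(T_x)$, since $\sqrt{x/a}=\sqrt\lambda/a$. Moreover, $\E_ty_t\le\lambda\min\{1/n,\delta\}/a^2=y$, and hence $\E_ty_t^2\le\mu y^2$. The Cauchy--Schwarz and H\"older inequalities give
\[
\E_t\sqrt{w_ty_t}\le\sqrt{2dy},\qquad
\E_t(z_ty_t)^{2/3}\le(\E_tz_t)^{2/3}(\E_ty_t^2)^{1/3}\le\mu^{1/3}y^{2/3}.
\]
Thus $\E_t\Phi_t(y_t)=O(T_y)$.
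\end{proof}

\section{Single-Pair Lower Bounds}\label{sec:lower}

\subsection{Known lower bounds}

The hard instances of~\cite{BJTWY} have an upper part reachable from $s$ and a lower part that leads to groups of targets. Swapping the heads of one upper edge and one lower edge preserves all degrees and raises $\pi(s,t)$ from $0$ to $\delta$. An algorithm must therefore search for the swap.

We keep the swaps and the groups, but plant many random swaps, so that the algorithm must estimate how many there are. For the average case, a single distribution must be hard for many targets at once. All groups therefore have to share the same upper edges.

\subsection{Our lower bounds}

\begin{theorem}\label{thm:lower}
There is a constant $c_0=c_0(\alpha)>0$ with the following property. Let $n\le m\le n^2$, $\delta\in(0,1]$, and $\eps,p_f\le c_0$. In each model of Table~\ref{tab:main}, on graphs with $\Theta(n)$ nodes and $\Theta(m)$ edges, every single-pair algorithm needs $\Omega(\min\{m,\lambda/(\eps^2\delta)\})$ queries in the worst case and $\Omega(\min\{m,d/a,T_x+T_y\})$ queries in the average case. The second bound also holds when averaging over sources.
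\end{theorem}

\subsubsection{The hard instances}

Fix positive integers $L,D,F,k$. There are $N=LD$ \emph{slots}. Each slot has one \emph{upper edge} and, for each \emph{group} $g\in[k]$, one \emph{lower edge}. We use three layouts, in which distinct symbols denote distinct nodes.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cllll}
\toprule
Layout & Condition & Slots & Upper edge & Lower edge\\
\midrule
1 & $D\le L$ & $(i,j)\in\mathbb Z_L^2$, \ $j-i\in\{1,\dots,D\}$ & $(u_i,v_j)$ & $(u_i^g,v_j^g)$\\
2 & none & $(i,j)\in[D]\times[L]$ & $(u_i,v_j)$ & $(u'_i,v_j^g)$\\
3 & $D=RL$, $R\mid k$ & $(i,j,l)\in[L]^2\times[R]$ & $(u_i,v_{j,l})$ & $(u_{i,l}^{\lceil g/R\rceil},v_j^g)$\\
\bottomrule
\end{tabular}
\end{center}
The slots sharing $(i,j)$ form a \emph{block}. Blocks have size $R$, where $R=1$ in Layouts 1 and~2. We call the nodes denoted by $u$ \emph{tails} and those denoted by $v$ \emph{heads}.

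The remaining edges are fixed. There are $n$ \emph{sources}, each with one edge to a hub $o$, and $o$ has an edge to every upper tail. Every upper head has one edge to a common node with a self-loop. In group $g$, each of the $L$ heads $v_j^g$ has one edge to a hub $o_g$. This hub has edges to $F$ \emph{targets}, each with a self-loop. Finally, we add a separate graph with $n$ nodes and $m$ edges. The total size is $\Theta(n)$ nodes and $\Theta(m)$ edges, provided that
\begin{equation}\label{eq:size}
kL+kF+D=O(n)\qquad\text{and}\qquad kLD=O(m).
\end{equation}

A \emph{labelling} gives each slot a nonnegative integer label, with no element of $[k]$ repeated within a block. For each slot with a label $g\in[k]$, we swap the heads of its upper edge and its $g$th lower edge. The two new edges take over the adjacency-list positions of the two old ones. Other labels have no effect.

Let $N_g$ be the number of slots labelled $g$. All upper tails have the same out-degree. So for a source $s$ and a target $t$ of group $g$,
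\begin{equation}\label{eq:value}
\pi(s,t)=\frac{\beta^5}{F}\cdot\frac{N_g}{N}.
\end{equation}

We use Layout 1 in any model, Layout 2 only without \Sorted, and Layout 3 only without \Adj.

\begin{lemma}\label{lem:local}
No labelling creates parallel edges. Every permitted query can be answered from the label of at most one slot, which is determined by the query.
\end{lemma}

\begin{proof}
The edges of one slot have distinct heads. The subscripts of a tail and a head determine the only slot that can join them, with one exception. In Layout~3, the pair $(u_i,v_j^g)$ determines only a block. But $g$ occurs at most once in that block, so there are no parallel edges. This also proves the claim for \Adj{} in Layouts 1 and~2.

Degrees and \Jump{} do not depend on the labelling. Each position in an adjacency list is either fixed or belongs to one slot. In Layouts 1 and~3, every tail has out-degree $D$. The in-lists of the heads are therefore always sorted, and all other in-lists are fixed. This handles \Sorted.
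\end{proof}

\subsubsection{The cost of counting swaps}

We define a distribution $\PP$ on labellings with a parameter $q$. Either $q=0$ and all labels are $0$, or $q=1/Q$ for an integer $Q\ge\max\{k,4R\}$. In the second case, each block independently receives a uniformly random sequence of $R$ distinct labels from $[Q]$. Note that $\PP$ does not favor any group.

\begin{lemma}\label{lem:count}
Let $\eps\le1/8$, $\lambda\ge5$, and $N/R\ge1600$. Suppose that, for every labelling, the value to be estimated as in~\eqref{eq:goal} is $\omega(\phi+N_g/N)$, where $\omega>0$ and $\phi\ge0$ are fixed. We allow $\delta=a=0$. If
\begin{equation}\label{eq:cond}
\min\left\{\frac1R,\ \frac\lambda N+\sqrt{\frac{\lambda q}{N}}\right\}\ge32\max\left\{\frac a\omega,\ \eps(\phi+q)\right\},
\end{equation}
then every correct algorithm makes $\Omega(N)$ queries in expectation under $\PP$.
\end{lemma}

\begin{proof}
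We use a standard change-of-measure argument; see~\cite[Chapters 14--15]{LS}. Set
\[
\Delta=\min\left\{\frac1{4R},\ 200\Bigl(\frac\lambda N+\sqrt{\frac{\lambda q}N}\Bigr)\right\},\qquad q'=q+\Delta,\qquad \mathcal I=\frac{N\Delta^2}{q'} .
\]
Then $Rq'\le1/2$. We claim that $200\le\mathcal I=O(\lambda)$. If $\Delta=1/(4R)$, then $q\le\Delta$ and $\mathcal I\ge N/(8R)\ge200$. Otherwise, $\mathcal I\ge\frac12\min\{N\Delta,N\Delta^2/q\}\ge100\lambda$. For the upper bound, $q\le\lambda/N$ implies $\mathcal I\le N\Delta\le400\lambda$, and $q>\lambda/N$ implies $\mathcal I\le N\Delta^2/q\le400^2\lambda$.

Define a second distribution $\PP'$, again independently for each block. With probability $Rq'$, a uniformly random slot receives label $g$. The other slots receive uniformly random distinct labels from $[Q]\setminus\{g\}$, or the label $0$ if $q=0$. The same description with $q$ in place of $q'$ gives $\PP$.

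\emph{The algorithm distinguishes $\PP$ from $\PP'$.}
The count $N_g$ is binomial, with mean $Nq$ under $\PP$ and $Nq'$ under $\PP'$. By~\eqref{eq:bern}, it is within $N\Delta/4$ of its mean except with probability $2e^{-\mathcal I/40}$. The value is then at most $\pi_0=\omega(\phi+q+\Delta/4)$ under $\PP$, and at least $\pi_1=\omega(\phi+q+3\Delta/4)$ under $\PP'$.

By~\eqref{eq:cond}, $\Delta\ge8\max\{a/\omega,\eps(\phi+q)\}$. Together with $\eps\le1/8$, this gives $\pi_1-\pi_0\ge2\eps\max\{\pi_1,\delta\}$. Comparing the output with $(\pi_0+\pi_1)/2$ is therefore a test whose two error probabilities are each at most $e^{-\lambda}+2e^{-\mathcal I/40}$.

By Lemma~\ref{lem:local}, we can simulate the algorithm while revealing at most one label per query. Let $\mathrm{KL}$ be the relative entropy of the transcript under $\PP$ with respect to that under $\PP'$. The transcript includes the algorithm's random choices. The Bretagnolle--Huber inequality~\cite[Theorem 14.2]{LS} says that the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$. Hence
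\begin{equation}\label{eq:kl}
\mathrm{KL}\ge\min\{\lambda,\mathcal I/40\}-\ln12\ge\tfrac12\min\{\lambda,\mathcal I/40\}=\Omega(\mathcal I).
\end{equation}

\emph{One label reveals little.}
Suppose a new slot is revealed in a block where $i<R$ labels are already known. If $g$ is among them, the new label has the same conditional law under both distributions. Otherwise, it equals $g$ with probability $\nu=q/(1-iq)$ under $\PP$ and $\nu'=q'/(1-iq')$ under $\PP'$. Conditioned on differing from $g$, it again has the same law under both.

Since $Rq'\le1/2$, we have $0\le\nu'-\nu\le4\Delta$ and $q'\le\nu'\le1/2$. Relative entropy is at most $\chi^2$-divergence, so this step contributes at most
\[
\frac{(\nu'-\nu)^2}{\nu'(1-\nu')}\le\frac{32\Delta^2}{q'}=\frac{32\,\mathcal I}N .
\]
By the chain rule, $\mathrm{KL}$ is at most $32\,\mathcal I/N$ times the expected number of queries under $\PP$. Combining this with~\eqref{eq:kl} proves the lemma.
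\end{proof}

From now on, \emph{we verify~\eqref{eq:cond} only up to a constant factor depending on $\alpha$}. This suffices for the following reason. Our choices of parameters work for every $\eps\le1$, so we can make them for $C\eps$ in place of $\eps$, where $C$ is a large constant and $c_0\le1/C$. The right side of~\eqref{eq:cond} is linear in $\eps$, so for the true $\eps$ we gain a factor $C$. The claimed bounds change only by a constant factor.

\subsubsection{Choosing the parameters}

\begin{lemma}\label{lem:param}
Let $F,L,D$ be reals with $1\le F\le\min\{L,1/a\}$, $L\le n$, and $1\le D\le d$. Suppose that
\[
\textup{(X)}\quad LDF\le x\qquad\text{or}\qquad\textup{(Y)}\quad F^2D\le y\ \text{ and }\ LDF\le\mu y .
\]
Then~\eqref{eq:cond} can be met, up to a constant factor, by an instance with average cost $\Omega(FD)$ in each of the following cases:
\begin{enumerate}
\item[(i)] \Sorted{} is absent;
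\item[(ii)] \Adj{} is absent and $L\ge aDF$;
\item[(iii)] $L\ge D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Round $F,L,D$ up to powers of two, and then multiply $L$ by $2^{11}$. Let $k\ge1$ be the least power of two with $kL\ge2n$. Then $kL=\Theta(n)$, and~\eqref{eq:size} holds.

If $D\le L$, use Layout 1. This covers case (iii). Otherwise, use Layout 2 in case (i) and Layout 3 in case (ii). In Layout 3, $R=D/L\le k$ is a power of two, so it divides $k$. In every case, $N/R\ge L\ge1600$ and $1/R=\Omega(aF)$. By~\eqref{eq:value}, $\omega=\beta^5/F$ and $\phi=0$.

Under (X), take $q=0$. Then $\lambda/N=\Omega(\lambda F/x)=\Omega(aF)$, as required.

Under (Y), take $Q=\lceil\max\{4k,1/(\delta F)\}\rceil$. Then $q=\Theta(\min\{L/n,\delta F\})$ and $\eps q\le aF$. Since $y\le\lambda/(na^2)$ and $\mu y=\lambda\delta/a^2$,
\[
\frac{\lambda q}N=\Omega\left(\min\left\{\frac\lambda{nD},\ \frac{\lambda\delta F}{LD}\right\}\right)=\Omega(a^2F^2),
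\]
again as required.

By Lemma~\ref{lem:count}, every pair of a source and a target costs $\Omega(LD)$ queries under the same distribution $\PP$. There are $n$ sources and $kF=\Theta(nF/L)$ targets. The expected average cost over all pairs of nodes is thus $\Omega(FD)$, and some labelling attains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the worst case, use Layout 1 with $k=F=1$, with $Q=\lceil4/\delta\rceil$, and with
\[
L=D=40\left\lceil\min\{m,\lambda/(\eps^2\delta)\}^{1/2}\right\rceil .
\]
The right side of~\eqref{eq:cond} is $O(a)$, and $\sqrt{\lambda q/N}=\Omega(a)$. Lemma~\ref{lem:count} gives the bound $\Omega(L^2)$.

For the average case, let $F_0=\min\{n,1/a\}$, so that $F_0d=\min\{m,d/a\}$. It suffices to apply Lemma~\ref{lem:param} once with $FD\ge\min\{F_0d,T_x\}$ and once with $FD\ge\min\{F_0d,T_y\}$. In the three rows of Table~\ref{tab:main}, we take, respectively,
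\[
L=F,\qquad L=\max\{F,aDF\},\qquad L=\max\{F,D\}.
\]
These choices give cases (i), (ii), and (iii). Below we always have $1\le F\le F_0$ and $1\le D\le d$, which implies $L\le n$.

\emph{The term $T_x$, first row.}
Take $D=\min\{d,x\}$ and $F=\min\{F_0,\sqrt{x/D}\}$. Then (X) holds. If $D=d$, then $FD=\min\{F_0d,\sqrt{dx}\}$. Otherwise, $FD=x$.

\emph{The term $T_x$, second row.}
Take $D=\min\{d,\sqrt\lambda/a\}$ and $F=\min\{F_0,\sqrt{x/D},\sqrt\lambda/(aD)\}$. Then $LDF=\max\{F^2D,aF^2D^2\}\le x$. If $D=d$, then $FD=\min\{F_0d,T_x\}$. Otherwise, $FD=\sqrt\lambda/a$.

\emph{The term $T_x$, third row.}
Take $D=\min\{d,\max\{x^{1/3},\sqrt{x/F_0}\}\}$ and $F=\min\{F_0,\sqrt{x/D}\}$. Then $F^2D\le x$ and $FD^2=\min\{F_0D^2,\sqrt xD^{3/2}\}\le x$, so (X) holds. If $D=d$, then $FD=\min\{F_0d,\sqrt{dx}\}$. Otherwise,
\[
FD\ge\min\{\sqrt{xF_0},\,x^{2/3}\}=\min\{\sqrt{nx},\,\sqrt\lambda/a,\,x^{2/3}\}\ge T_x .
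\]

For $T_y$, we may assume $y\ge1$, since otherwise $T_y<1\le T_x$. In all rows, we take $F=\min\{F_0,\sqrt{y/D}\}$, so that $F^2D\le y\le\mu y$.

\emph{The term $T_y$, first two rows.}
Take $D=\min\{d,y\}$. Then $aF^2D^2\le aDy\le n\delta y\le\mu y$, so (Y) holds. If $D=d$, then $FD=\min\{F_0d,\sqrt{dy}\}$. Otherwise, $FD=y$.

\emph{The term $T_y$, third row.}
Take $D=\min\{d,y,(\mu^2y)^{1/3}\}$. Then $FD^2\le\sqrt yD^{3/2}\le\mu y$, so (Y) holds. The cases $D=d$ and $D=y$ are as before. If $D=(\mu^2y)^{1/3}$, then $\sqrt{y/D}=D/\mu\le n/\mu\le F_0$. Hence $FD=\sqrt{yD}=\mu^{1/3}y^{2/3}$.
\end{proof}

\section{The Single-Node Problem}\label{sec:node}

Here the goal is to estimate $\pi(t)=z_t/n$ within relative error $\eps$, with failure probability at most $p_f$. All of \Jump, \Sorted, and \Adj{} are available.

\subsection{Known bounds}\label{sec:node-known}

For constant $\eps$ and $p_f$, the worst-case complexity with \Jump{} alone is $\Theta(n^{1/2}m^{1/4})$~\cite{WWWY}. Section~7.4 of~\cite{BJTWY} states that this lower bound persists when both \Sorted{} and \Adj{} are added.

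In the instance used there, every swap creates an edge from a set $U_1$ to a set $V_2$, both of size $n^{1/2}/m^{1/4}$. The set $V_2$ is found by listing the in-neighbors of $t$. The set $U_1$ is the out-neighborhood of a hub that is reached by \Jump{} and one step. So \Adj{} can test all pairs in $U_1\times V_2$ with only $n/\sqrt m$ queries. This objection does not apply when \Adj{} is absent.

\subsection{Our upper bound}

\begin{theorem}
For $\eps\le1$ and $p_f\le1/e$, the single-node problem can be solved for every target in time $O((n\lambda/\eps^2)^{2/3})$. It can also be solved with $O(m)$ queries.
\end{theorem}

\begin{proof}
Let $K=(n\lambda/\eps^2)^{1/3}$. Run $\Capped(K,\tau)$ from scratch for $\tau=2,1,\frac12,\dots$, and abort when the total work exceeds $K^2$. Keep the last completed run, and let $\tau$ be its threshold. The first run does no work and every later run does some, so this is well defined and takes $O(K^2)$ time.

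By Lemma~\ref{lem:push}, the runs down to threshold $\tau/2$ need total work at most $8z_tK/(\alpha\beta\tau)$. They did not all finish, so $\tau\le8z_t/(\alpha\beta K)$. The lemma also gives $\sigma\le z_t/(\alpha K)$.

Now draw probing samples, choosing the source of each by \Jump. Averaging~\eqref{eq:probe} over $s$ gives
\[
\pi(t)=Z/n+\E Y,\qquad 0\le Y\le\tau+\sigma=O(n\pi(t)/K).
\]
Output $Z/n$ plus the mean of $\lceil CK^2\rceil$ samples. Each sample contributes at most
\[
O\left(\frac{n\pi(t)}{CK^3}\right)=O\left(\frac{\eps^2\pi(t)}{C\lambda}\right)
\]
to the mean. For a large constant $C$, inequality~\eqref{eq:bern} with $\eta=\eps\pi(t)$ bounds the failure probability by $p_f$.

For the second claim, a backward search from $t$ finds all nodes that can reach $t$, their out-degrees, and the edges between them. These determine $z_t$.
\end{proof}

\subsection{Our lower bound}

\begin{theorem}
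Let $n\le m\le n^2$, and let $\eps,p_f$ be at most a sufficiently small constant depending on $\alpha$. On graphs with $\Theta(n)$ nodes and $\Theta(m)$ edges, the single-node problem requires $\Omega(\min\{m,(n\lambda/\eps^2)^{2/3}\})$ queries in the worst case.
\end{theorem}

\begin{proof}
Use Layout 1 with $k=F=1$ and $L=D=40\lceil\min\{\sqrt m,(n\lambda/\eps^2)^{1/3}\}\rceil$. Under every labelling, exactly $L^2$ edges enter the lower heads, each from a tail of out-degree $L$. We sum $\pi(\cdot,t)$ over the target, its hub, the heads, the tails, the hub $o$, and the sources, and obtain
\[
z_t=1+\beta+\beta^2L+\beta^3L+\beta^4(1+\beta n)\frac{N_1}N .
\]
Thus $\pi(t)=\omega(\phi+N_1/N)$ for a fixed $\omega>0$ and a fixed $\phi=\Theta(L/n)$.

Take $Q=\lceil\max\{4,n/L\}\rceil$, so that $q=\Theta(L/n)$. With $a=0$, the right side of~\eqref{eq:cond} is $O(\eps L/n)$. The left side is $\Omega(\min\{1,\sqrt{\lambda/(nL)}\})$. This is $\Omega(\eps L/n)$, because $L=O(n)$ and $L^3=O(n\lambda/\eps^2)$. Lemma~\ref{lem:count} gives the bound $\Omega(L^2)$.
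\end{proof}

\end{document}
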